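# The Critical Point from Short-time Dynamics: Proofs and Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heat-bath dynamics started from independent spins. For the Ising model in every dimension $d\ge2$, we prove that an arbitrarily small initial magnetization is forgotten exponentially fast if and only if the coupling is below its equilibrium critical value. The rate is then the spectral gap. At the critical point we obtain power-law lower bounds. For the two-dimensional Ising and three-state Potts models, expectation values up to time $t$ locate the critical point with error at most $t^{-a}$. They also determine $\beta/\nu$ and $1/\nu$ without the dynamic exponent $z$.

## 1 Introduction

A ferromagnet quenched to its critical point shows universal behaviour long before it reaches equilibrium. Janssen, Schaub and Schmittmann [1] predicted that a small initial magnetization $m$ first evolves as $mt^\theta$, with a new exponent $\theta$. Simulations based on this picture have become a standard way of measuring critical properties [2,3].

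Our starting point is the work of Schülke and Zheng [4] on the two-dimensional three-state Potts model. They selected the coupling at which the magnetization best follows a power law, and found $J_c=1.0055(8)$, in agreement with the exact value. Taking $z$ as input, they also estimated $\beta/\nu$ and $1/\nu$. The method rests on a scaling hypothesis.

Rigorous work has mostly concerned equilibrium or ordered initial states. The Ising dynamics relaxes exponentially throughout the high-temperature phase [5,6,7]. At the planar critical point the relaxation time is polynomial for two and three states [8,9], and $z\ge2$ is known for the Ising model [10]. Random initial states have been treated at sufficiently high temperature [11], and in the planar ordered phase when the initial bias is strong [12].

Two questions are left open by these works. The first was raised in [4]: is the critical point seen from a weakly magnetized random state the equilibrium one? The difficulty is to bound the magnetization from *below*, since a weak bias might be erased quickly even where equilibrium is slow. We know of no earlier bound that excludes this. Theorem 1 excludes it for the Ising model in all dimensions. The idea is that a small initial bias dominates a small shift of the time origin. The bias therefore cannot disappear while the unbiased system is still evolving.

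The second question is whether data from a finite time determine $J_c$ with a controlled error, and the static exponents without $z$. Theorems 2 and 3 answer it in two dimensions, including for the model of [4].

We first fix the model. The spins take $q$ values on $\mathbb Z^d$, with Gibbs weight $\exp(J\sum_{\langle xy\rangle}\delta_{\sigma_x\sigma_y})$. Each site has a Poisson clock of rate one. When it rings, an independent uniform mark is used to redraw the spin from its conditional distribution given its neighbours. The initial spins are independent and identically distributed. We write $P_t$ for the semigroup and $\Lambda_n=[-n,n]^d$. The positive constants $c,C$ may change from line to line, and do not depend on $t$ or $m$.

For $q=2$ we take $\sigma_x=\pm1$. Let $\rho_t^m$ be the law at time $t$ when the initial spins have mean $m$, and put
$$\rho_t=\rho_t^0,\qquad M(t,m)=\rho_t^m(\sigma_0),\qquad R(t,m)=\partial_mM(t,m).$$
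The exponent $\theta$ is defined, if it exists, by $R(t,0)=t^{\theta+o(1)}$ at $J_c$. Ising copies driven by the same clocks and marks preserve their order. For ordered copies started with means $\pm m$, the probability of disagreement at a site is $M(t,m)$. We set
$$\nabla_xf(\sigma)=f(\sigma^{x,+})-f(\sigma^{x,-}),\qquad \|f\|_1=\sum_x\sup|\nabla_xf|.$$

We shall use the finite speed of propagation. Let $H_t(x)$ be the set of endpoints of nearest-neighbour walks $x=x_0,\dots,x_k$ for which the clocks at $x_0,\dots,x_{k-1}$ ring at decreasing times in $[0,t]$. The spin $\sigma_x(t)$ depends only on the data in $H_t(x)$. The expected number of such walks with $n$ steps is $(2dt)^n/n!$. Hence, with $v=2de^2$,
$$\mathbb P\big(H_t(x)\not\subset x+\Lambda_{n-1}\big)\le e^{-n}\qquad(n\ge vt).\tag{1}$$

This has two consequences for $q=2$. Let $f_1,f_2$ be odd functions bounded by one, depending on sets $A,B$ at distance greater than $2n\ge2vt$. Comparison with two independent, spin-flip symmetric systems gives
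$$|\rho_s(f_1f_2)|\le2(|A|+|B|)e^{-n}\qquad(s\le t).\tag{2}$$
Also, a disagreement at time $t+s$ must descend from one at time $t$. It lies in a set independent of the state at time $t$, of mean size at most $C(1+s)^d$. Therefore
$$M(t+s,m)\le C(1+s)^dM(t,m).\tag{3}$$

We now identify the critical point.

**Theorem 1.** *Let $q=2$, $d\ge2$ and $0<m\le1$.*

*(a) If $J<J_c$, then $M(t,m)=e^{-\lambda t+o(t)}$, where $\lambda>0$ is the spectral gap of the equilibrium dynamics.*

*(b) If $J=J_c$, then for $t\ge1$*
$$\int_t^\infty M(s,m)\,ds\ge c\,m\,t^{-\kappa},$$
*with $\kappa=1/8$ for $d=2$ and $\kappa=d-1$ for $d\ge3$.*

*(c) If $J>J_c$, then $\int_0^\infty M(s,m)\,ds=\infty$.*

*Parts (b) and (c) also hold with $R(s,0)$ in place of $M(s,m)/m$. In particular $\theta\ge-1-\kappa$ whenever $\theta$ exists.*

Thus, for every $m>0$, $J_c$ is the smallest coupling at which $\int t^dM(t,m)\,dt$ diverges.

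The proof uses the following published facts. Here $\mu^\pm$ are the plus and minus Gibbs states.

- **(I1)** For $J<J_c$ the Gibbs state $\mu$ is unique and the gap satisfies $0<\lambda\le1$ [5,13]. Moreover $M(t,1)=e^{-\lambda t+o(t)}$ ([6]; see also [7, Section 4]).
- **(I2)** A translation-invariant stationary measure is a Gibbs state [14]. A translation-invariant Gibbs state is a mixture of $\mu^+$ and $\mu^-$ [15].
- **(I3)** At $J_c$ one has $\mu^+(\sigma_0\sigma_{re_1})\ge cr^{1-d}$ [16]. If $d=2$, then $\mu^+=\mu^-$ and $\mu^+(\sigma_0\sigma_x)\asymp|x|^{-1/4}$ [17], and every block average $S$ satisfies $\mu^+(S^4)\le3\mu^+(S^2)^2$ [18].

The basic estimate is the following.

**Lemma 1.** *For $q=2$, every $J\ge0$, every local $f$ and $0\le u\le m\le1$,*
$$|\rho_{t+u}(f)-\rho_t(f)|\le\|f\|_1\,M(t,m).\tag{4}$$

*Proof.* Run the unbiased dynamics for time $m$, and let $U$ be the set of sites whose clocks ring. Define $\eta^\pm$ to equal $\pm1$ on $U$ and $\sigma(0)$ elsewhere. Each of $\eta^\pm$ has independent spins, of mean $\pm m'$, where $m'=1-e^{-m}\le m$. Spins outside $U$ have not moved, so
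$$\eta^-\le\sigma(0),\ \sigma(u)\le\eta^+.$$

Now evolve all four configurations for time $t$ with one fresh set of clocks and marks. The two middle copies have laws $\rho_t$ and $\rho_{t+u}$. They can disagree only where the outer copies disagree. At each site this has probability $M(t,m')\le M(t,m)$. Summing over sites gives (4). ∎

*Proof of Theorem 1(b),(c).* Suppose that $\int_0^\infty M\,ds<\infty$; otherwise there is nothing to prove. Put $\bar\rho_t=m^{-1}\int_t^{t+m}\rho_s\,ds$. Its derivative in $t$ is $(\rho_{t+m}-\rho_t)/m$, so (4) gives
$$|\bar\rho_T(f)-\bar\rho_t(f)|\le\frac{\|f\|_1}{m}\int_t^TM(s,m)\,ds.$$
Hence $\bar\rho_T$ converges as $T\to\infty$. The limit is translation invariant. It is also stationary, because $\bar\rho_TP_u=\bar\rho_{T+u}$. By (I2) it agrees with $\mu^+$ on even functions. So for every even local $f$,
$$\int_t^\infty M(s,m)\,ds\ \ge\ m\,\frac{\mu^+(f)-\bar\rho_t(f)}{\|f\|_1}.\tag{5}$$

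Let $L=\lceil v(t+1)\rceil$, and first take $f=\sigma_0\sigma_{(2L+1)e_1}$. Then $\|f\|_1=4$, and $|\bar\rho_t(f)|\le4e^{-L}$ by (2).

For $J>J_c$, Griffiths' inequality gives $\mu^+(f)\ge\mu^+(\sigma_0)^2>0$. The left side of (5) then fails to tend to zero, a contradiction. This proves (c). For $J=J_c$, (I3) gives (b) with $\kappa=d-1$ for large $t$. It follows for all $t\ge1$ because the left side of (5) decreases in $t$.

For $d=2$ we use a better test function. Let $S_1,S_2$ be the average spins of two $L\times L$ squares, translates of each other by $4Le_1$. By (I3),
$$\mu^+(S_1S_2)\ge c_1L^{-1/4},\qquad \mu^+(S_i^4)\le c_2L^{-1/2}.$$
Take $f=\sin(wS_1)\sin(wS_2)$ with $w=\varepsilon L^{1/8}$. Since $|\sin x\sin y-xy|\le(x^4+y^4)/6$, we have
$$\mu^+(f)\ge c_1\varepsilon^2-c_2\varepsilon^4/3.$$
This is positive for a small fixed $\varepsilon$. Moreover $\|f\|_1\le4w$, and $|\bar\rho_t(f)|\le4L^2e^{-L}$ by (2). Now (5) gives $\kappa=1/8$.

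Finally, take $u=m$ in (4), divide by $m$ and let $m\to0$. The result is
$$\Big|\frac{d}{dt}\rho_t(f)\Big|\le\|f\|_1R(t,0),$$
and the same argument applies with $\rho_t$ in place of $\bar\rho_t$. ∎

*Proof of Theorem 1(a).* The upper bound follows from $M(t,m)\le M(t,1)$ and (I1). For the lower bound put $F_t=P_t\sigma_0$. This function is increasing, and $0\le\nabla_xF_t\le2M(t,1)$. Differentiation of the product measure gives
$$R(t,m)=\tfrac12\sum_x\rho_0^m(\nabla_xF_t).$$

*Step 1: the response in equilibrium.* Let $f$ depend on a finite set $A$. Choose $k$ so that both $S\pm f$ are increasing, where $S=k\sum_{x\in A}\sigma_x$. The FKG inequality for $P_t(S+f)$ and $P_t(S-f)$ gives
$$\mathrm{Var}_\mu P_tf\le\mathrm{Var}_\mu P_tS\le k^2|A|^2\,\mathrm{Var}_\mu F_t.$$
Local functions are dense in $L^2(\mu)$. Hence the spectral measure of $\sigma_0$ reaches down to $\lambda$, and $\mathrm{Var}_\mu F_t=e^{-2\lambda t+o(t)}$. The Poincaré inequality gives
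$$\lambda\,\mathrm{Var}_\mu F_t\le\tfrac14\sum_x\mu\big((\nabla_xF_t)^2\big)\le\tfrac12M(t,1)\sum_x\mu(\nabla_xF_t).$$
With (I1) this yields
$$\sum_x\mu(\nabla_xF_t)\ge e^{-\lambda t-o(t)}.\tag{6}$$

*Step 2: delaying the perturbation.* This is a local modification in the spirit of [19]. Let $\sigma(s)$ start from $\rho_0^m$. Let $N_x$ count the rings at the neighbours of $x$ during $[0,s]$. We claim that for every $N\ge0$,
$$\rho_0^m(\nabla_xF_{s+t})\ge e^{-s-2JN}\,\mathbb E\big[\nabla_xF_t(\sigma(s));\,N_x\le N\big].\tag{7}$$

Run two ordered copies that differ initially only at $x$. With probability $e^{-s}$, the clock at $x$ is silent during $[0,s]$. On that event the copies still differ at $x$, and the lower one evolves with $\sigma_x$ frozen at $-1$. By monotonicity, the left side of (7) is at least $e^{-s}\mathbb E^{\rm fr}[\nabla_xF_t(\sigma(s))]$, where $\mathbb E^{\rm fr}$ refers to this frozen dynamics.

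To compare it with the true dynamics, work in a finite box and condition on all initial spins and ring times. The probability of a sequence of updated values is a product of heat-bath probabilities. Among the factors belonging to sites other than $x$, only $N_x$ involve $\sigma_x$. Each of these changes by a factor of at most $e^{2J}$ when $\sigma_x$ is replaced by $-1$.

After this replacement, sum over the values drawn at $x$. Their factors sum to one. Thus any history away from $x$ is at most $e^{2JN_x}$ times as likely in the true dynamics as in the frozen one. Since $\nabla_xF_t$ is nonnegative and does not depend on $\sigma_x$, (7) follows. It passes to infinite volume by (1).

*Step 3: comparison with equilibrium.* Fix $0<\varepsilon<1$ and put
$$s=\varepsilon t,\qquad N=(1+4d)s,\qquad n=\lceil vt\rceil.$$
Since $N_x$ is Poisson with mean $2ds$, we have $\mathbb P(N_x>N)\le e^{-s}\le e^{-\lambda s}$.

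Couple $\sigma$ to a stationary copy with the same clocks and marks. At time $s$ they agree on $\Lambda_n$ except with probability at most $|\Lambda_n|M(s,1)$. When they agree there, their values of $\nabla_xF_t$ differ by at most $4e^{-n}$, by (1). For $x\in\Lambda_n$, the expectation in (7) is therefore at least
$$\mu(\nabla_xF_t)-4e^{-n}-2M(t,1)\big(|\Lambda_n|M(s,1)+e^{-\lambda s}\big).$$

Sum over $x\in\Lambda_n$. The errors total at most $e^{-\lambda(1+\varepsilon)t+o(t)}$, and by (1) so do the terms of (6) outside $\Lambda_n$. Both are negligible compared with (6). Hence, uniformly in $m\in[0,1]$,
$$R\big((1+\varepsilon)t,m\big)\ge\exp\big(-(\lambda+C\varepsilon)t-o(t)\big).$$
Integrate over the initial magnetization from $0$ to $m$, and then let $\varepsilon\to0$. ∎

We next ask how accurately a finite time locates the critical point. From here on $d=2$ and $q\in\{2,3\}$. Put
$$g_r=\frac{q\,\delta_{\sigma_0\sigma_{re_1}}-1}{q-1},\qquad \bar G_t(r;J)=\frac1t\int_0^t\mathbb E\,g_r(\sigma(s))\,ds.$$
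Let $G(r;J)$ be the equilibrium mean of $g_r$. We define two estimates of the critical coupling:
$$J_M(t)=\inf\{J\ge0:\ M(t,m)\ge t^{-A}\},\qquad J_G(r,t)=\inf\{J\ge0:\ \bar G_t(r;J)\ge r^{-5}\}.$$
The distance $r$ in $J_G$ is always a multiple of four.

**Theorem 2.** *There are positive constants $A,a,K,\delta$ with the following properties.*

*(a) Let $q=2$ and $0<m\le1$. At $J_c$ one has $M(t,m)\ge c\,m\,t^{1-A}$ for all large $t$. Moreover, for all large $t$,*
$$J_c-t^{-a}\le J_M(t)\le J_c.$$

*(b) Let $q=2$ or $3$, with any distribution of the independent initial spins. For all large $r$ and all $t\ge r^K$,*
$$J_c-Cr^{-\delta}\ln r\le J_G(r,t)\le J_c.$$

Taking $r$ of order $t^{1/K}$ makes the error in (b) a negative power of $t$.

We use the random-cluster representation with $p=1-e^{-J}$. Let $\phi$ be its infinite-volume measure, so that $G(r;J)=\phi(0\leftrightarrow re_1)$. Let $\phi^1_\Lambda$ be the wired measure on the edges touching $\Lambda$. Three published results are needed, all for $J\le J_c$.

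- **(P1)** A wired rectangle of bounded aspect ratio has no open crossing in a prescribed direction with probability at least $c$. This follows from [20, Theorem 7] by duality and monotonicity in $J$. Applied to successive annuli, it gives, for some $0<\delta<1$,
$$\phi^1_{\Lambda_n}(\Lambda_r\leftrightarrow\partial\Lambda_n)\le C(r/n)^\delta.$$
- **(P2)** Let $E_n$ be the event that $0$ is connected to graph distance $n$, and put $\psi_n=\phi^1_{\Lambda_{2n}}(E_n)$. By [13, Lemma 3.2],
$$\sum_e\mathrm{Cov}(1_{E_n},\omega_e)\ge\frac{n}{4\Sigma_n}\psi_n(1-\psi_n).$$
Here $\Sigma_n$ is the maximum, over $x$ within distance $n$ of $0$, of the sum over $k<n$ of the probability that $x$ is connected to distance $k$.
- **(P3)** Let $\xi(J)$ be the correlation length, that is, the inverse decay rate of $\phi(E_n)$. If $r\le c\,\xi(J)$, a square of side $r/2$ is crossed with probability at least $c$, and $G(r;J)\asymp G(r;J_c)$. This is the stability below the correlation length of [21, Theorems 1.3 and 1.4], with the usual gluing estimate $G(r;J)\asymp\phi(E_r)^2$.

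By (P1), $\Sigma_n\le Cn^{1-\delta}$. The derivative $d\psi_n/dJ$ is at least the sum of covariances in (P2). Thus $d\ln\psi_n/dJ\ge cn^\delta$ for large $n$, and
$$G(n;J)\le\psi_n\le\exp\big(-c(J_c-J)n^\delta\big).\tag{8}$$

The next lemma is the block argument of [8,9]. We repeat it because we need uniformity in $J$. Write $\pi_\Lambda$ for the Gibbs expectation in $\Lambda$ given the spins outside, and $\mathrm{Var}_\Lambda$ for the corresponding variance.

**Lemma 2.** *There is $B$ such that, for all $J\le J_c$ and all boundary conditions,*
$$\mathrm{Var}_{\Lambda_n}f\le Cn^B\sum_{x\in\Lambda_n}\pi_{\Lambda_n}(\mathrm{Var}_xf),\tag{9}$$
$$|\pi_{\Lambda_n}g_r-G(r;J)|\le C(r/n)^\delta\qquad(r\le n).\tag{10}$$

*Proof.* Suppose that two boundary conditions for $\Lambda$ differ only on a set $\Delta$. In either Edwards–Sokal measure, the conditional probability that an edge is open is at most the wired one. We may therefore explore the wired cluster of $\Delta$ inside $\Lambda$ edge by edge, keeping both bond configurations below the wired configuration.

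When the exploration stops, all edges from the cluster to the rest of $\Lambda$ are closed in all three configurations. The remaining spins then have the same conditional law under both boundary conditions. So the two Gibbs measures can be coupled to agree on a set $V$, except with probability $\phi^1_\Lambda(V\leftrightarrow\Delta)$. With (P1), this proves (10).

Now take a large rectangle $Q$ whose horizontal side is the longer one. Let $Q_1,Q_2$ be its left and right two thirds. By the coupling above and (P1), resampling $Q_1$ makes any two configurations agree on $Q\setminus Q_2$ with probability at least $c$. Resampling $Q_2$ then makes them agree everywhere. The two-block dynamics therefore has a uniformly positive gap:
$$\mathrm{Var}_Qf\le C\,\pi_Q\big(\mathrm{Var}_{Q_1}f+\mathrm{Var}_{Q_2}f\big).$$
So the worst single-site Poincaré constant of $Q$ is at most $2C$ times that of the smaller rectangles. After $O(\ln n)$ such steps the rectangles have bounded size. This proves (9). ∎

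We combine this with a quantitative form of Holley's free-energy argument [14].

**Lemma 3.** *There is $K\ge1$ such that, for all $J\le J_c$, $r\ge2$ and $t\ge r^K$,*
$$|\bar G_t(r;J)-G(r;J)|\le Cr^{-6}.$$

*Proof.* Work first on a torus of side $N$, with Gibbs measure $\pi$. Let $h_s$ be the density with respect to $\pi$ at time $s$. The initial relative entropy is at most $(2J+\ln q)N^2$. It decreases at the rate
$$\sum_x\pi\big(\mathrm{Cov}_x(h_s,\ln h_s)\big)\ge4\sum_x\pi\big(\mathrm{Var}_x\sqrt{h_s}\big).$$
By translation invariance, $\int_0^t\pi(\mathrm{Var}_x\sqrt{h_s})\,ds\le C$ for each $x$. For $\Lambda=\Lambda_n$, (9) then gives
$$\int_0^t\pi\big(\mathrm{Var}_\Lambda\sqrt{h_s}\big)\,ds\le Cn^{B+2}.$$

Write $k=\sqrt{h_s}$. Since $|g_r|\le1$, the Cauchy–Schwarz inequality gives
$$\big|\pi\big(h_s(g_r-\pi_\Lambda g_r)\big)\big|\le2\pi\big|k^2-(\pi_\Lambda k)^2\big|\le4\,\pi(\mathrm{Var}_\Lambda k)^{1/2}.$$
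Average over $s$, use (10), and let $N\to\infty$ by (1). We obtain
$$|\bar G_t(r;J)-G(r;J)|\le C(n^{B+2}/t)^{1/2}+C(r/n)^\delta.$$
Take $n=\lceil r^{1+6/\delta}\rceil$ and $K=(B+2)(1+6/\delta)+12$. ∎

*Proof of Theorem 2(b).* Suppose that $J\le J_c$ and $r\le c\,\xi(J)$. By (P3), some pair of sites on opposite sides of a square of side $r/2$ is connected with probability at least $cr^{-2}$. Reflect in one of these sides and apply the FKG inequality. This gives $G(r;J)\ge cr^{-4}$. By Lemma 3, for large $r$ and $J\le J_c$,
$$r\le c\,\xi(J)\ \Rightarrow\ \bar G_t(r;J)\ge r^{-5},\qquad\quad G(r;J)\le r^{-6}\ \Rightarrow\ \bar G_t(r;J)<r^{-5}.\tag{11}$$
The first implication applies at $J_c$, where $\xi=\infty$. By (8), the second applies whenever $J\le J_c-Cr^{-\delta}\ln r$. ∎

*Proof of Theorem 2(a).* Let $J=J_c$, and put $r=2\lceil vt\rceil+1$ and $T=r^K$. By Lemma 3 and (I3), there is a time $T'\le T$ with $\rho_{T'}(g_r)\ge cr^{-1/4}$. By (2), $|\rho_s(g_r)|\le4e^{-vt}$ for all $s\le t$. Hence $T'>t$ when $t$ is large.

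Go from $t$ to $T'$ in at most $2T/m$ steps of length at most $m$. By (4) and (3), each step changes the mean of $g_r$ by at most $CT^2M(t,m)$. Therefore
$$M(t,m)\ge c\,m\,r^{-1/4}T^{-3}\ge c\,m\,t^{-3K-1}.$$
With $A=3K+2$, this proves the lower bound on $M$, and also $J_M(t)\le J_c$ for large $t$.

For $J\le J_c$, compare with the dynamics in $\Lambda_{2n}$ with plus initial and boundary spins. Its equilibrium magnetization at the origin is at most $\psi_n$. Every configuration has Gibbs probability at least $e^{-Cn^2}$. Thus (9) gives
$$M(t,m)\le\psi_n+\exp\big(Cn^2-ctn^{-B}\big).$$
Choose $n=\lfloor t^{1/(B+3)}\rfloor$ and $a=\delta/(2B+6)$. By (8), uniformly for $J\le J_c-t^{-a}$, the right side is at most $Ce^{-ct^a}$. This is less than $t^{-A}$ for large $t$. ∎

We come now to the static exponents. They can be read from the same data, with neither $z$ nor $J_c$ as input.

**Theorem 3.** *Let $q=2$ or $3$, and let the static exponents be defined by*
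$$\xi(J)=(J_c-J)^{-\nu+o(1)},\qquad G(r;J_c)=r^{-2\beta/\nu+o(1)}.$$
*If they exist, then as $r\to\infty$, with any $t\ge r^{2K}$,*
$$\frac{\ln\big[J_G(r^2,t)-J_G(r,t)\big]}{\ln r}\to-\frac1\nu,\qquad\frac{\ln\bar G_t\big(r;J_G(r^2,t)\big)}{\ln r}\to-\frac{2\beta}\nu.$$

The exponents are classical for $q=2$. For $q=3$, see the recent preprint [22] and the work it builds on.

*Proof.* The FKG inequality gives $G(r;J)^k\le G(kr;J)$ for every $k$, and hence $G(r;J)\le e^{-r/\xi(J)}$. By (11), a coupling $J\le J_c$ fails the test defining $J_G$ if $\xi(J)\le r/(6\ln r)$. It passes if $\xi(J)\ge Cr$. Consequently
$$J_c-J_G(r,t)=r^{-1/\nu+o(1)}.$$
Subtracting the same relation for $r^2$ gives the first limit.

At the coupling $J_G(r^2,t)$, the correlation length is $r^{2+o(1)}$. By (P3), the equilibrium correlation at distance $r$ is then comparable to $G(r;J_c)$, which is at least $cr^{-4}$. The error $Cr^{-6}$ in Lemma 3 is negligible, and the second limit follows. ∎

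The results are collected in Table 1.

| Model | Quantity | Result |
|---|---|---|
| Ising, $d\ge2$ | $M(t,m)$ for any $m>0$ | decays exponentially exactly when $J<J_c$, at rate $\lambda$ |
| Ising, $d=2$, $J=J_c$ | $M(t,m)$ | power-law lower bound; $\theta\ge-9/8$ if $\theta$ exists |
| Ising and three-state Potts, $d=2$ | $J_c$ | located up to a negative power of $t$ |
| Ising and three-state Potts, $d=2$ | $\beta/\nu$, $1/\nu$ | recovered without $z$ |

*Table 1. Results for a random initial state. No dynamic scaling hypothesis is used.*

To summarize, the Ising critical point defined by the memory of an arbitrarily weak initial magnetization is the equilibrium one in every dimension $d\ge2$. In two dimensions, for both the Ising and the three-state Potts model, a threshold test on finite-time data locates $J_c$ with polynomial accuracy and yields the static exponents.

Several limitations remain. We have not proved the initial *increase*: our bound on $\theta$ is far below the planar Ising value $\theta\approx0.19$ found in simulations [2]. The powers in Theorem 2 are not explicit, and we have not analysed sampling errors. Finally, Lemma 1 needs an order-preserving dynamics. For three states our proof therefore uses the correlation function, and the analogue of Theorem 1 for the Potts magnetization remains open.

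## References

[1] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B 73 (1989) 539.

[2] B. Zheng, Int. J. Mod. Phys. B 12 (1998) 1419.

[3] Y. Ozeki and N. Ito, J. Phys. A 40 (2007) R149.

[4] L. Schülke and B. Zheng, *Determination of the critical point and exponents from short-time dynamics*, arXiv:cond-mat/9510109.

[5] F. Martinelli and E. Olivieri, Commun. Math. Phys. 161 (1994) 447.

[6] R. Holley, *On the asymptotics of the spin-spin autocorrelation function in stochastic Ising models near the critical temperature*, in Spatial Stochastic Processes, Birkhäuser (1991).

[7] E. Lubetzky and A. Sly, Invent. Math. 191 (2013) 719, arXiv:0909.4320.

[8] E. Lubetzky and A. Sly, Commun. Math. Phys. 313 (2012) 815.

[9] R. Gheissari and E. Lubetzky, Commun. Pure Appl. Math. 71 (2018) 994, arXiv:1607.02182.

[10] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908.

[11] E. Lubetzky and A. Sly, *Universality of cutoff for the Ising model*, arXiv:1407.1761.

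[12] R. Gheissari and A. Sly, *Rapid phase ordering of Ising dynamics on $\mathbb Z^2$*, arXiv:2605.08052.

[13] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. 189 (2019) 75, arXiv:1705.03104.

[14] R. Holley, Commun. Math. Phys. 23 (1971) 87; T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Section IV.5.

[15] T. Bodineau, Probab. Theory Relat. Fields 135 (2006) 153; A. Raoufi, Ann. Probab. 48 (2020) 760.

[16] B. Simon, Commun. Math. Phys. 77 (1980) 111; A. Messager and S. Miracle-Solé, J. Stat. Phys. 17 (1977) 245.

[17] B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press (1973).

[18] J. L. Lebowitz, Commun. Math. Phys. 35 (1974) 87.

[19] M. Aizenman and G. Grimmett, J. Stat. Phys. 63 (1991) 817.

[20] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. 349 (2017) 47.

[21] H. Duminil-Copin and I. Manolescu, *Planar random-cluster model: scaling relations*, arXiv:2011.15090.

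[22] Y. R. Pei, *Mixing-rate and thermal exponents for planar random-cluster models*, arXiv:2612.12312.
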